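\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbS{\mathbb{S}}
\def\FFF{\mathfrak{F}}
\def\XXX{\mathfrak{X}}
\def\aaa{\mathfrak{a}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\sH{\mathsf{H}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\supp{\operatorname{supp}}
\def\Op{\operatorname{Op}}
\def\im{\operatorname{im}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{A symbol criterion for Green hyperbolic complexes\\ and the Cauchy problem for gauge theories}
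\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that Green hyperbolicity of a gauge theory, like ellipticity, can be decided from its symbol complex, with no reference to a gauge fixing. We consider complexes of differential operators of any order and length, with smooth coefficients and gauge symmetries of finite type. We prove that (1)~if such a complex is Green hyperbolic and its symbol complex is generically exact, then the latter is exact at every covector with timelike imaginary part, (2)~the converse holds when the physical polarizations carry a definite current, and one then obtains continuous and strictly causal Green's homotopies, and (3)~the same conditions, imposed at a single jet, give local existence and uniqueness up to gauge for nonlinear Lagrangian theories with irreducible gauge symmetries. The last result covers Lovelock and Horndeski gravity without a weak coupling assumption.
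\end{abstract}

\tableofcontents

\section{Introduction and summary}
Green hyperbolic complexes were introduced by Benini, Musante and Schenkel \cite{BMS} as a Lorentzian counterpart of elliptic complexes. They extend Green hyperbolic operators \cite{Bar} to linear gauge theories, and they support the usual constructions of a causal propagator and of Poisson structures. The analogy with elliptic complexes is incomplete in one basic respect. Ellipticity is a pointwise condition on the principal symbol, whereas Green hyperbolicity is defined by the existence of global objects, the retarded and advanced Green's homotopies.

The tool for constructing these in \cite{BMS}, and in later work such as \cite{BMS2,BCSV}, is a \emph{Green's witness}. This is a differential gauge fixing under which all fields, including the ghosts, obey Green hyperbolic equations. A witness has to be found for each theory, and the failure to find one proves nothing. The situation is the same for nonlinear gauge theories, whose Cauchy problem has been treated since \cite{CB} by searching for a good gauge. The aim of this paper is to replace the search by a criterion that involves only the physical polarizations.

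A complex of differential operators $(F,Q)$ has, at each point $x$ and complex covector $\zeta$, a finite-dimensional symbol complex $\sigma(x,\zeta)$. Its cohomology $H^0(x,\zeta)$ consists of the polarizations of plane wave solutions modulo pure gauge. We use three properties, made precise in Section \ref{subsec:symbols}.
\begin{itemize}
\item The complex is of \emph{finite type} if its Euler characteristic vanishes and, for $\zeta\neq0$, the symbol cohomology lies in degrees $0$ and $1$. This restricts only the gauge symmetries and the Noether identities. It holds for Yang-Mills symmetry, for diffeomorphisms and for $p$-form symmetries.
\item It is \emph{hyperbolic} if $\sigma(x,\zeta)$ is exact whenever $\Im\zeta$ is timelike.
\item A Lagrangian complex is \emph{ghost-free} if, for real $\xi\neq0$, a timelike component of its conserved current is definite on $H^0(x,\xi)$. This is a special case of a condition that we call \emph{symmetrizability}.
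\end{itemize}

For determined systems, the theory of hyperbolic equations rests on three results.
\begin{enumerate}[label=(\arabic*)]
\item Hyperbolicity of the symbol is necessary for a causal solution theory \cite{Lax,Miz,IP}.
\item It is sufficient in the presence of a smooth symmetrizer, see \cite{Fri} and \cite{Met}.
\item Under the same condition, nonlinear equations have a locally well-posed Cauchy problem.
\end{enumerate}
We prove their analogs for gauge theories.
\begin{enumerate}[label=(\arabic*$^\prime$)]
\item A Green hyperbolic complex of finite type with generically exact symbol is hyperbolic (Proposition \ref{propo:necessity}).
\item For a symmetrizable complex of finite type, in particular for a ghost-free one,
\[
\text{Green hyperbolic}\quad\Longleftrightarrow\quad\text{hyperbolic}
\]
(Theorem \ref{th:main}). The Green's homotopies can then be chosen to be continuous linear maps that propagate supports inside the light cone. The multiplicity of the characteristics may vary, and they may touch the light cone.
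\item Consider a nonlinear Lagrangian theory with irreducible gauge symmetries whose symbol, at one jet, is of finite type, hyperbolic and ghost-free. Then every formal solution of the Cauchy problem through this jet is locally the Taylor series of a smooth solution, which is unique up to gauge (Theorem \ref{th:nonlinear}). This applies to every diffeomorphism invariant Lagrangian for a metric and scalar fields with second order field equations (Corollary \ref{cor:gravity}).
\end{enumerate}

The main idea is to use gauge conditions that are nonlocal but causal. In the gauge sector, a complex of finite type is contracted by pseudodifferential operators whose kernels lie in a narrow timelike cone. They exist for algebraic reasons. Since they are elliptic, they introduce no characteristics, in contrast to harmonic gauges. Since they are causal, they do not destroy finite propagation speed, in contrast to Coulomb gauges. Adding them to $Q$ gives a determined system whose only characteristics are the physical ones.

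Symmetrizability cannot be dropped from item (2$^\prime$), see Example \ref{ex:fail}. We do not treat complexes that are not of finite type. The nonlinear result is local and is proved for smooth data.

The paper is organized as follows. Section \ref{sec:prelim} recalls Green hyperbolic complexes, introduces the symbol conditions and sets up the operator calculus. Section \ref{sec:criterion} proves the linear criterion. Section \ref{sec:nonlinear} treats nonlinear theories.

\paragraph*{Relation to previous approaches:}
The linear gauge theories of \cite{HS,Kha,BMS} come with a hyperbolic gauge as part of the hypotheses. Gauge independent results are known in more special settings. Constant coefficients are treated in \cite{Nac}. Analytic coefficients are treated in \cite{KS,JS} for hyperfunction solutions, and in \cite{DT} for smooth solutions under a regularity condition on the characteristics. Yang \cite{Yang} proved a smooth Cartan-K\"ahler theorem for a class of involutive hyperbolic systems. Strong hyperbolicity of first order systems with constraints is studied in \cite{AR}.

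For Lovelock and Horndeski gravity, Papallo and Reall \cite{PR} showed that harmonic gauges can fail to be strongly hyperbolic. Kov\'acs and Reall \cite{KR} obtained well-posedness at weak coupling in a modified harmonic gauge, using a definite Hermitian form on the physical polarizations. Reall \cite{Rea} proposed that causality is governed by a gauge invariant characteristic polynomial. Our results confirm this in the ghost-free regime.

Several ingredients are borrowed. Integral formulas supported in cones for operators with injective complex symbol go back to Smith \cite{Smi}; see \cite{IMOT} for variable coefficients. Operators supported in cones also underlie \cite{KS}. Symmetrizers depending on a Laplace parameter are due to Kreiss \cite{Kre}, and the definiteness condition is the one familiar from Krein's stability theory.

\section{\label{sec:prelim}Preliminaries}

\subsection{Green hyperbolic complexes}
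Let $M$ be an oriented and time-oriented globally hyperbolic Lorentzian manifold of dimension $m\geq2$. We write $\Gamma_x\subseteq T^*_xM$ for the open convex cone of covectors that are positive on all non-zero future directed causal vectors. A \emph{complex} $(F,Q)$ consists of a $\bbZ$-graded complex vector bundle of finite total rank and a linear differential operator $Q$ of degree $1$ with smooth coefficients and $Q^2=0$. Real complexes are included by complexification. No relation between $Q$ and the metric is assumed. Brackets denote graded commutators, and $\FFF_Z$ is the Fr\'echet complex of smooth sections supported in a closed set $Z$.

By the recognition principle of \cite[Sec.~3.1]{BMS}, $(F,Q)$ is \emph{Green hyperbolic} if and only if $\FFF_{J^+(K)}$ and $\FFF_{J^-(K)}$ are acyclic for all compact $K\subseteq M$. We take this as the definition.

\begin{defi}
A \emph{strict retarded/advanced Green's homotopy} is a linear map $\Lambda_\pm$ of degree $-1$ on $\bigcup_K\FFF_{J^\pm(K)}$ such that
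\[
[Q,\Lambda_\pm]=1,\qquad \supp\Lambda_\pm\varphi\subseteq J^\pm(\supp\varphi).
\]
It is \emph{continuous} if it is so on each $\FFF_{J^\pm(K)}$.
\end{defi}
These are Green's homotopies in the sense of \cite{BMS} that are strictly natural in $K$. Their existence implies Green hyperbolicity.

\subsection{\label{subsec:symbols}Symbol complexes}
We fix Douglis-Nirenberg weights. That is, each $F^n$ is a sum of subbundles $F_a$ with integers $w_a$ such that the component $Q_{ab}:F_b\to F_a$ has order at most $w_a-w_b$. Keeping the terms of order exactly $w_a-w_b$ and replacing $D=-\ii\partial$ by $\zeta\in T^*_xM\otimes\bbC$ gives the \emph{symbol complex} $\sigma(x,\zeta)$. We denote its components by $\sigma_n:F^n\to F^{n+1}$ and its cohomology by $H^n(x,\zeta)$. With $w$ the diagonal matrix of weights, one has $\sigma(x,z\zeta)=z^w\sigma(x,\zeta)z^{-w}$ for $z\in\bbC^\times$. We write $\partial_\theta$ for the derivative in the covector variable in the direction $\theta$.

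\begin{defi}\label{defi:symbol}
Let $x\in M$ and let $\theta$ and $\xi\neq0$ be real covectors at $x$. The symbol is
\begin{enumerate}[label=(\roman*)]
\item of \emph{finite type} at $x$ if $\sum_n(-1)^n\operatorname{rk}F^n=0$ and $H^n(x,\zeta)=0$ for all $n\notin\{0,1\}$ and $\zeta\neq0$;
\item \emph{hyperbolic} at $x$ in the direction $\theta$ if $\sigma(x,\eta-\ii\lambda\theta)$ is exact for all real $\eta$ and all $\lambda>0$;
\item \emph{symmetrizable} at $(x,\xi)$ in the direction $\theta$ if there is a smooth family $\beta$ of sesquilinear forms on $F^0\times F^1$, defined for real covectors near $(x,\xi)$, such that $\aaa:=\beta\sigma_0$ is Hermitian and $\partial_\theta\aaa$ is definite on $H^0(x,\xi)$.
\end{enumerate}
The complex is of \emph{finite type} if (i) holds for all $x$. It is \emph{hyperbolic} if (ii) holds for all $x$ and all $\theta\in\Gamma_x$. It is \emph{symmetrizable} if, for all $(x,\xi)$, (iii) holds for some $\theta\in\Gamma_x$.
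\end{defi}
Differentiating $\aaa\sigma_{-1}=0$ shows that $\partial_\theta\aaa$ descends to $H^0$. Its sign may depend on $(x,\xi)$. Conditions (ii) and (iii) are invariant under $\theta\mapsto-\theta$. We also use (i)--(iii) for smooth families $\sigma(y,\zeta)$ of symbol complexes parametrized by an arbitrary manifold $Y$.

In Lagrangian theories there is a canonical $\beta$. Suppose that $b$ is a differential operator from $F^1$ to the antidual of $F^0$, twisted by densities, such that $bQ$ is formally self-adjoint on $F^0$. A differential pairing in the sense of \cite[Sec.~3.3]{BMS} gives such a $b$ through $\int(\varphi,\chi)=\int\langle\varphi,b\chi\rangle$. Let $\ell$ be minimal such that the components $b_{ac}$ have order at most $\ell-w_a-w_c$, and let $\beta$ be the corresponding principal symbol. Then $\aaa=\beta\sigma_0$ is the principal symbol of the action, so it is Hermitian. We call the complex \emph{ghost-free} if it is symmetrizable with this $\beta$. This is a pointwise algebraic condition.

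\begin{ex}\label{ex:four}
A quadratic action with Euler-Lagrange operator $P$ and irreducible gauge symmetry $\K$ has the complex
\begin{equation}\label{eqn:four}
F^{-1}\xrightarrow{\ \K\ }F^0\xrightarrow{\ P\ }F^1\xrightarrow{\ \K^*\ }F^2 .
\end{equation}
With weights that are symmetric under duality, it is of finite type if and only if the symbol of $\K$ is injective for all complex $\zeta\neq0$. This holds for the symbols $\eta\mapsto\zeta\otimes\eta$ of Yang-Mills symmetry and $\eta\mapsto\zeta\otimes\eta+\eta\otimes\zeta$ of diffeomorphisms, whatever $P$ is.

For Maxwell theory and linearized Einstein gravity, $H^0(x,\xi)$ vanishes unless $\xi$ is null. It then consists of the transverse, respectively transverse traceless, polarizations. On these, $\partial_\theta\aaa$ is a non-zero multiple of $g^{-1}(\theta,\xi)$ times the Euclidean inner product, so both theories are ghost-free.
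\end{ex}

We shall use two algebraic facts. First, by Gaussian elimination, a smooth or holomorphic family of finite-dimensional complexes is locally isomorphic to the sum of a constant acyclic complex and a complex whose differential vanishes at the base point. For a symbol of finite type and $\zeta\neq0$, the second summand is a square matrix
\begin{equation}\label{eqn:minimal}
p:\bbC^k\longrightarrow\bbC^k,\qquad k=\dim H^0=\dim H^1 ,
\end{equation}
in degrees $0$ and $1$. We call it the \emph{minimal model}.

Second, consider the complexes of graded $\bbC[\zeta]$-modules $F_x\otimes\bbC[\zeta]$ and $F_x^*\otimes\bbC[\zeta]$ defined by $\sigma(x,\cdot)$. At the terms belonging to $F^n$ with $n\notin\{0,1\}$, their cohomology is finitely generated and supported at $\zeta=0$. Therefore
\begin{equation}\label{eqn:highdegree}
\text{both complexes are exact at these terms in all sufficiently high weighted degrees.}
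\end{equation}

\begin{rem}\label{rem:char}
If $\sigma(x,\cdot)$ is of finite type and generically exact, its Cayley determinant \cite[App.~A]{GKZ} is locally a unit times $\det p$. Hence it is a homogeneous polynomial $q(x,\zeta)$, the gauge invariant characteristic polynomial. Condition (ii) says that $q(x,\cdot)$ is hyperbolic in the direction $\theta$ in the sense of G{\aa}rding.
\end{rem}

\begin{ex}
Symmetrizability does not require a Lagrangian. Suppose that the real characteristic set is locally a smooth hypersurface $\{f=0\}$, that $\dim H^0$ is constant along it, and that $\partial_\theta\sigma:H^0\to H^1$ is invertible. Then $p=fp_1$ with $p_1$ invertible and $\partial_\theta f\neq0$. One can take $\beta=p_1^{-1}$ on the minimal model and $\beta=0$ on its complement.
\end{ex}

\begin{lem}\label{lem:directions}
Let $(F,Q)$ be symmetrizable and of finite type. Then $\sigma(x,\cdot)$ is generically exact for every $x$. If $(F,Q)$ is also hyperbolic, then it is symmetrizable at every $(x,\xi)$ in every direction $\theta\in\Gamma_x$.
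\end{lem}
\begin{proof}
Let $p(\zeta)$ be a holomorphic minimal model of $\sigma(x,\cdot)$ at a real $\xi\neq0$. Since $\aaa$ is Hermitian, $\beta$ induces a form $\gamma$ on $H^0\times H^1$, and $\partial_\theta\aaa=\gamma\,\partial_\theta p$ on $H^0$ for all $\theta$. Definiteness for one $\theta$ shows that $\gamma$ and $\partial_\theta p$ are invertible. Hence $\det p\not\equiv0$, which proves the first claim.

As $\epsilon\downarrow0$, the functions $\epsilon^{-k}\det p(\xi+\epsilon\zeta)$ converge locally uniformly to the non-zero polynomial $\det\partial_\zeta p$. By hyperbolicity they have no zeros with $\Im\zeta\in-\Gamma_x$, and by Hurwitz's theorem neither does the limit. So $\partial_\theta\aaa$ is non-degenerate on $H^0$ for all $\theta\in\Gamma_x$. Since $\Gamma_x$ is connected, it is definite for all of them.
\end{proof}

\subsection{\label{subsec:Volterra}Volterra operators}
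We work on $\bbR^m$ with coordinates $x=(t,x')$. Fix a small closed ball in $\bbR^{m-1}$ centered at $0$ and a smooth function $\rho$ supported in it with $\int\rho=1$. Let $C$ be the closed convex cone generated by the vectors $\omega=(1,\omega')$ with $\omega'$ in this ball. For a multi-index $\alpha$ with $|\alpha|=N\geq1$, set
\begin{equation}\label{eqn:r}
r_\alpha(\zeta):=\frac{N!}{\alpha!}\int\frac{\omega^\alpha}{(\omega\cdot\zeta)^N}\,\rho(\omega')\,\dd\omega',
\qquad\text{so that}\qquad\sum_{|\alpha|=N}\zeta^\alpha r_\alpha(\zeta)=1 .
\end{equation}
Here $\zeta=\xi-\ii\lambda\theta$, where $\lambda>0$ and $\theta$ is positive on $C\setminus0$. The function $r_\alpha$ is holomorphic and homogeneous of degree $-N$. Up to a constant, $(\omega\cdot\zeta)^{-N}$ equals $\int_0^\infty s^{N-1}e^{-\ii s\omega\cdot\zeta}\,\dd s$. Hence $r_\alpha(D)$ is convolution with a distribution supported in $C$.

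Moreover, $r_\alpha(\xi-\ii\lambda\theta)$ is smooth in $(\theta,\xi,\lambda)$ up to $\lambda=0$ when $\xi\neq0$. Near $\xi'=0$ the denominator does not vanish. Near a point with $\xi_j\neq0$ for some $j\geq1$, one integrates by parts $k$ times in $\omega_j$. This replaces $z^{-N}$ by its $k$-th primitive, which is of class $C^{k-N-1}$ on the closed lower half-plane.

A \emph{Volterra symbol} between weighted vector spaces is a finite sum $d(y,\zeta)=\sum_ic_i(y)f_i(\zeta)$. Here the $c_i$ are smooth matrices on a manifold $Y$, and the $f_i$ are products of components of $\zeta$ and functions $r_\alpha$. It has \emph{order} $0$ if its $(a,b)$ entry involves only $f_i$ of degree at most $w_a-w_b$. The terms of degree exactly $w_a-w_b$ form its \emph{principal part} $d^\circ$. For a smooth map $\kappa:\bbR^m\to Y$ with relatively compact range and bounded derivatives, put
\[
\Op_\kappa(d):=\sum_ic_i(\kappa(x))f_i(D).
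\]
This operator enlarges supports at most by $C$.

For $\lambda\geq1$, let $\sH^s$ be the space with norm
\[
\|u\|_s^2:=\sum_a\big\|(\lambda^2+|D|^2)^{(s-w_a)/2}e^{-\lambda\theta\cdot x}u_a\big\|_{L^2}^2 .
\]
Conjugation by $e^{\lambda\theta\cdot x}$ turns $\Op_\kappa(d)$ into the pseudodifferential operator with symbol $d(\kappa(x),\xi-\ii\lambda\theta)$. Thus the calculus of \cite[Ch.~18]{Hor} for the metric $|\dd x|^2+\varrho^{-2}|\dd\xi|^2$, where $\varrho^2=|\xi|^2+\lambda^2$, applies uniformly in $\lambda$. Operators of order $0$ are uniformly bounded on each $\sH^s$. Their principal parts multiply under composition, up to errors that are uniformly bounded from $\sH^s$ to $\sH^{s+1}$. We denote such errors by $O_{-1}$. They have norm $O(1/\lambda)$ on $\sH^s$.

\begin{defi}
Let $\bbS:=\{(\xi,\lambda):\varrho=1,\ \lambda\geq0\}$. A square Volterra symbol $d$ of order $0$ is \emph{admissible} at $(y,\theta)$ if every point of $\{(y,\theta)\}\times\bbS$ has a neighborhood, in all variables, that carries a smooth invertible matrix $S$ with
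\[
\Re\big(S\,d^\circ(y,\xi-\ii\lambda\theta)\big)\geq\lambda .
\]
\end{defi}
Since $\bbS$ is compact, admissibility is an open condition on $(y,\theta)$. It is preserved when $d^\circ$ is multiplied on either side by smooth invertible matrices. Near a point where $d^\circ$ is invertible, one can take $S=(d^\circ)^{-1}$.

\begin{propo}\label{propo:inverse}
Let $Y_0\subseteq Y$ be compact. Let $\Theta$ be a compact convex set of covectors that are positive on $C\setminus0$, with $\dd t$ in its interior. Suppose that $d$ is admissible on $Y_0\times\Theta$, and let $L=\Op_\kappa(d)$ with $\kappa(\bbR^m)\subseteq Y_0$.
\begin{enumerate}[label=(\roman*)]
\item For each $s\in\bbZ$ there are constants $\lambda_s$ and $c_s$, depending on $\kappa$ only through bounds on finitely many derivatives, with the following property. For $\lambda\geq\lambda_s$, $\theta\in\Theta$ and $f\in\sH^s$, the equation $Lu=f$ has a unique solution $u=Gf\in\sH^{s-1}$, and
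\begin{equation}\label{eqn:estimate}
\lambda\|u\|_{s-1}\leq c_s\|f\|_s .
\end{equation}
\item Let $\theta=\dd t$ and let $f$ be supported in a half-space $\{t\geq t_0\}$. Then $Gf$ is independent of large $\lambda$, and
\[
\supp Gf\subseteq\supp f+\Theta^\vee,\qquad\Theta^\vee:=\{z:\theta\cdot z\geq0\text{ for all }\theta\in\Theta\}.
\]
\end{enumerate}
\end{propo}
\begin{proof}
(i) Conjugate $L$ by the exponential weight and by the Fourier multipliers that define $\|\cdot\|_{s-1}$. This gives an operator $\widetilde L$ on $L^2$. Its principal symbol $\widetilde d$ is homogeneous of degree $0$ in $(\xi,\lambda)$ and equals $d^\circ$ on $\bbS$. A partition of unity gives a smooth homogeneous $S$ of degree $0$ with $\Re(\varrho S\widetilde d)\geq\lambda$.

The sharp G{\aa}rding inequality for systems \cite[Thm.~18.6.14]{Hor} states that a matrix symbol of order $1$ with non-negative real part defines an operator whose real part is bounded below. Thus
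\[
\Re\big\langle\Op(\varrho S)\widetilde Lv,v\big\rangle\geq(\lambda-c)\|v\|^2_{L^2}.
\]
For large $\lambda$ this gives $\lambda\|u\|_{s-1}\leq c_s\|Lu\|_s$ for all $u\in\sH^s$. The same estimate with $s-1$ in place of $s$ gives uniqueness. For the local symmetrizers one has
\[
S^{-1}\Re(Sd^\circ)(S^{-1})^*=\Re\big(S^{-1}(d^\circ)^*\big).
\]
So the adjoint of $L$ satisfies the corresponding estimate in the dual norms. The Hahn-Banach theorem gives existence and \eqref{eqn:estimate}.

(ii) Let $f$ first have compact support, and put $L_\zeta:=e^{-\ii\zeta\cdot x}Le^{\ii\zeta\cdot x}$. Let $-\Im\zeta$ range over the connected open set of all $\lambda\theta$ with $\lambda$ large and $\theta$ interior to $\Theta$. By (i) and the resolvent identity, the distribution $e^{\ii\zeta\cdot x}L_\zeta^{-1}e^{-\ii\zeta\cdot x}f$ is holomorphic in $\zeta$. It does not depend on $\Re\zeta$, so it is constant. Hence $Gf$ is independent of $\lambda$ and $\theta$.

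If $\supp f\subseteq\{\theta\cdot x>c\}$, then $\|f\|_s=O(e^{-\lambda c})$. Letting $\lambda\to\infty$ in \eqref{eqn:estimate} shows that $\supp Gf\subseteq\{\theta\cdot x\geq c\}$. Splitting $f$ into pieces with small supports gives the claim. A general $f$ is a limit of compactly supported truncations.
\end{proof}

\section{\label{sec:criterion}The symbol criterion}
The main result on linear theories is the following.
\begin{theo}\label{th:main}
Let $(F,Q)$ be a symmetrizable complex of finite type on $M$, for instance a ghost-free one. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $(F,Q)$ is Green hyperbolic.
\item $(F,Q)$ admits continuous strict retarded and advanced Green's homotopies.
\item The symbol complex $\sigma(x,\zeta)$ is exact whenever $\Im\zeta$ is timelike.
\end{enumerate}
\end{theo}
The implication (b)$\Rightarrow$(a) is immediate. We prove (c)$\Rightarrow$(b) in Sections \ref{subsec:gauge}--\ref{subsec:gluing}, treating only the retarded case since the hypotheses are invariant under time reversal. The implication (a)$\Rightarrow$(c) follows from Lemma \ref{lem:directions} and Proposition \ref{propo:necessity}.

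\subsection{\label{subsec:gauge}Causal gauge conditions}
In this subsection $\sigma(y,\zeta)$ is a smooth family of symbol complexes.

\begin{lem}\label{lem:tau}
Suppose that $\sigma$ is of finite type at $y_0$. Near $y_0$ there is a Volterra symbol $\tau=\tau^\circ$ of order $0$ and cohomological degree $-1$ such that
\begin{equation}\label{eqn:tau}
\tau|_{F^1}=0,\qquad\tau^2=0,\qquad\tau\sigma\tau=\tau,\qquad[\sigma,\tau]=1\ \text{ on }F^n\text{ for }n\notin\{0,1\}.
\end{equation}
\end{lem}
\begin{proof}
Fix a large $N$. For $|\alpha|=N$ we construct $h_\alpha(y,\zeta)$ of cohomological degree $-1$ such that
\[
h_\alpha|_{F^1}=0,\qquad[\sigma,h_\alpha]=\zeta^\alpha\ \text{ on }F^n\text{ for }n\notin\{0,1\}.
\]
Its entries are smooth in $y$ and are homogeneous polynomials in $\zeta$ of degree $N+w_a-w_b$.

For $n\leq-1$ we use increasing induction. Given $h_\alpha$ on $F^n$, we have to solve
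\[
h_\alpha\sigma_n=\zeta^\alpha-\sigma_{n-1}h_\alpha
\]
for $h_\alpha$ on $F^{n+1}$. The right-hand side annihilates $\im\sigma_{n-1}$ by the previous step. Its rows are therefore cycles of high weighted degree in $F^*\otimes\bbC[\zeta]$. Each weighted degree is a finite-dimensional complex, which is exact at this term for $y=y_0$ by \eqref{eqn:highdegree}. By semicontinuity of ranks it stays exact for nearby $y$, with adjacent differentials of constant rank. So there is a solution that is smooth in $y$. For $n\geq2$ one argues in the same way with columns and decreasing induction.

Put $h:=\sum_\alpha r_\alpha h_\alpha$. By \eqref{eqn:r}, $[\sigma,h]=1$ on $F^n$ for $n\notin\{0,1\}$. It follows that $\sigma_nh\sigma_n=\sigma_n$ for $n\neq0$, and that $\sigma h^2\sigma=0$. Using also $h|_{F^1}=0$, one finds that $\tau:=h\sigma h$ satisfies $\sigma\tau=\sigma h$, $\tau\sigma=h\sigma$ and \eqref{eqn:tau}.
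\end{proof}

By \eqref{eqn:tau}, the maps $\sigma\tau$, $\tau\sigma$ and $\pi:=1-[\sigma,\tau]$ are complementary projections. The last one has components $\pi_0$ and $\pi_1$ in degrees $0$ and $1$ only. On $\ker\pi$ one has $(\sigma+\tau)^2=1$. Hence
\begin{equation}\label{eqn:d}
d:=\sigma+\tau\,:\,F^{\mathrm{even}}\longrightarrow F^{\mathrm{odd}}
\end{equation}
is the direct sum of an isomorphism and of $\sigma_0:\im\pi_0\to\im\pi_1$. The latter map has kernel $H^0$ and cokernel $H^1$. We also note that
\begin{equation}\label{eqn:pid}
\pi_1d=\sigma_0=d\,\pi_0 ,
\end{equation}
where components are extended by zero to the other degrees.

\begin{lem}\label{lem:admissible}
Suppose that $\sigma$ is of finite type at $y$, hyperbolic at $y$ in the direction $\theta$, and symmetrizable in this direction at all $(y,\xi)$. Then $d$ is admissible at $(y,\theta)$.
\end{lem}
\begin{proof}
At points of $\bbS$ where $H^0=0$, the matrix $d$ is invertible. At the remaining points $\lambda=0$. Near such a point, apply Gaussian elimination to $\sigma_0:\im\pi_0\to\im\pi_1$, smoothly in $(y,\theta,\xi,\lambda)$. This shows that $d$ equals $1\oplus p$ up to invertible factors, with $p=0$ at the base point. It also gives maps $\iota:\bbC^k\to F^0$ and $\iota':\bbC^k\to F^1$ with $\sigma_0\iota=\iota'p$, such that $\iota$ identifies $\bbC^k$ with $H^0$ at the base point.

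Put $\widetilde\beta:=\beta(y,\xi)-\ii\lambda\,\partial_\theta\beta(y,\xi)$ and $\gamma:=\iota^*\widetilde\beta\iota'$. Then
\[
\gamma p=\iota^*\widetilde\beta\,\sigma_0(y,\xi-\ii\lambda\theta)\,\iota=\iota^*\big(\aaa-\ii\lambda\,\partial_\theta\aaa+O(\lambda^2)\big)\iota .
\]
Now $\aaa$ is Hermitian and $\iota^*(\partial_\theta\aaa)\iota$ is definite. So for one choice of sign, $\Re(\pm\ii\gamma p)\geq c\lambda$ near the base point, with $c>0$. Differentiating in $\lambda$ at the base point shows that $\gamma\,\partial_\lambda p$ is invertible, hence so is $\gamma$. Thus a multiple of $1\oplus(\pm\ii\gamma)$ is a symmetrizer for $1\oplus p$.
\end{proof}
This proof uses only that $\tau$ is smooth up to $\lambda=0$ and satisfies \eqref{eqn:tau}.

\subsection{Local Green's homotopies}
\begin{propo}\label{propo:local}
Let $(F,Q)$ be hyperbolic, symmetrizable and of finite type. Every $x_0\in M$ has an open neighborhood $U$ with a continuous linear map $\Lambda_U$ of degree $-1$, from compactly supported smooth sections on $U$ to smooth sections on $U$, such that
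\[
[Q,\Lambda_U]=1,\qquad\supp\Lambda_U\varphi\subseteq J^+(\supp\varphi).
\]
\end{propo}
\begin{proof}
The proof has three steps. We invert a determined system, show that its inverse is causal, and correct the resulting approximate homotopy.

\paragraph{The determined system:}
Choose coordinates and a trivialization near $x_0$ with $\dd t\in\Gamma_{x_0}$ and $\partial_t$ future timelike. Choose $C$, $\Theta$ and a closed ball $Y_0$ around $x_0$ so small that Lemma \ref{lem:tau} holds near $Y_0$ and, for all $y\in Y_0$, the cone $C\setminus0$ is timelike and $\Theta\subseteq\Gamma_y$. Let $\kappa:\bbR^m\to Y_0$ be smooth with bounded derivatives and equal to the identity on a ball $U_0$ around $x_0$.

Composing coefficients with $\kappa$ extends the metric and $Q$ from $U_0$ to a metric $\widetilde g$ and an operator $\widetilde Q$ on $\bbR^m$. The operator $\widetilde Q^2$ vanishes on $U_0$, but need not vanish elsewhere. Put $T:=\Op_\kappa(\tau)$, $\Pi_n:=\Op_\kappa(\pi_n)$ and
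\[
L:=\widetilde Q+T\,:\,F^{\mathrm{even}}\longrightarrow F^{\mathrm{odd}} .
\]
By Lemmas \ref{lem:directions} and \ref{lem:admissible}, the symbol of $L$ is admissible at all $(y,\theta)$ with $y\in Y_0$ and $\theta\in\Gamma_y$. So Proposition \ref{propo:inverse} provides an inverse $G$. From now on the norms are taken with $\theta=\dd t$.

\paragraph{Causality of $G$:}
We claim that
\begin{equation}\label{eqn:causal}
\supp Gf\subseteq J^+_{\widetilde g}(\supp f).
\end{equation}
By continuity it suffices to treat compactly supported $f$. Let $u=Gf$ and $x\in\supp u$. For small $\epsilon>0$, let $J^-_\epsilon$ denote the causal past for the wider metric $\widetilde g-\epsilon\,\dd t^2$. Since $\supp u\subseteq\supp f+\Theta^\vee$, the set $\supp u\cap J^-_\epsilon(x)$ is compact. Choose a point $x_1$ in it at which $t$ is minimal. Then
\begin{equation}\label{eqn:tip}
\supp u\cap J^-_\epsilon(x_1)=\{x_1\}.
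\end{equation}
We show that $x_1\in\supp f$. Letting $\epsilon\to0$ and taking a limit of causal curves then gives \eqref{eqn:causal}.

Suppose that $x_1\notin\supp f$. Choose a compact convex $\Theta_1$ with $\Theta\subseteq\Theta_1\subseteq\Gamma_{\kappa(x_1)}$, so large that $\Theta_1^\vee\setminus0$ is timelike for the wider metric at $x_1$. Note that $C\subseteq\Theta_1^\vee$. Let $\kappa_1$ agree with $\kappa$ near $x_1$ and have range so close to $\kappa(x_1)$ that $\Theta_1\subseteq\Gamma_y$ on the closure of this range. Let $L_1$ be defined like $L$, with $\kappa_1$ in place of $\kappa$. By Proposition \ref{propo:inverse}, its inverse enlarges supports at most by $\Theta_1^\vee$.

Take a cutoff $\chi$ that equals $1$ near $x_1$ and has sufficiently small support. By \eqref{eqn:tip}, the support of $\chi u$ meets $x_1-\Theta_1^\vee$ only in $x_1$. Hence the support of $L_1(\chi u)$ meets this cone at most in $x_1$. Near $x_1$ one has
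\[
L_1(\chi u)=L(\chi u)=f-L\big((1-\chi)u\big).
\]
The last term is supported in the closed set $\supp((1-\chi)u)+C$. This set does not contain $x_1$, because $x_1-C\subseteq J^-_\epsilon(x_1)$. So the support of $L_1(\chi u)$ is disjoint from $x_1-\Theta_1^\vee$. Applying the inverse of $L_1$ shows that $\chi u$ vanishes near $x_1$, a contradiction.

\paragraph{The homotopy:}
Let $G_{01}:F^1\to F^0$ be the indicated component of $G$, and put
\[
H:=T+G_{01},\qquad R:=1-[\widetilde Q,H].
\]
Both operators are causal for $\widetilde g$. By the symbol calculus, $1-[\widetilde Q,T]=\Pi_0+\Pi_1+O_{-1}$. By \eqref{eqn:pid}, the component $\widetilde Q_0:F^0\to F^1$ satisfies
\[
\widetilde Q_0=\Pi_1L+O_{-1}=L\,\Pi_0+O_{-1}.
\]
Therefore $\widetilde Q_0G_{01}-\Pi_1$ is a component of an operator $O_{-1}G$, and $G_{01}\widetilde Q_0-\Pi_0$ is a component of an operator $G\,O_{-1}$. By \eqref{eqn:estimate}, $R$ has norm $O(1/\lambda)$ on each $\sH^s$.

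For compactly supported smooth $\varphi$, the terms of the series $\sum_jR^j\varphi$ do not depend on $\lambda$. For every $s$, the series converges in $\sH^s$ once $\lambda$ is large. So $\Lambda:=H(1-R)^{-1}$ is causal and maps test sections continuously to smooth sections. One computes
\[
[\widetilde Q,\Lambda]=1+H(1-R)^{-1}[R,\widetilde Q](1-R)^{-1},\qquad[R,\widetilde Q]=\widetilde Q^2H-H\widetilde Q^2 .
\]
Let $U\subseteq U_0$ be a neighborhood of $x_0$ that is causally convex for $\widetilde g$, and let $\supp\varphi\subseteq U$. Each error term contains the factor $\widetilde Q^2$ between causal operators. Applied to $\varphi$, it is therefore supported in $J^+_{\widetilde g}(J^+_{\widetilde g}(\supp\varphi)\setminus U_0)$, which is disjoint from $U$. The restriction of $\Lambda$ to $U$ is the required $\Lambda_U$.
\end{proof}

\subsection{\label{subsec:gluing}Gluing}
\begin{propo}
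If the conclusion of Proposition \ref{propo:local} holds at every point, then $(F,Q)$ has a continuous strict retarded Green's homotopy.
\end{propo}
\begin{proof}
Let $t$ now be a smooth Cauchy temporal function on $M$ \cite{BS}. Fix $n\in\bbZ$, and write $\FFF_n:=\FFF_{\{t\geq n\}}$ and $P(K):=J^-(K)\cap\{t\geq n\}$. For compact $K$ the set $P(K)$ is compact. Every open set containing it also contains $P(K')$ for some compact neighborhood $K'$ of $K$.

Call an operator on $\FFF_n$ \emph{causal} if it is continuous and enlarges supports at most to their causal future. Causal operators preserve vanishing on open past sets. Consider the cochain maps $E=1-[Q,H]$ with $H$ causal of degree $-1$. They are closed under composition, since
\[
E_2E_1=1-[Q,H_1+H_2E_1].
\]
Call a compact set $K$ \emph{good} if there are such an $E$ and an open past set $V\supseteq K$ such that $E\varphi$ vanishes on $V$ for all $\varphi\in\FFF_n$. The good points form an open past set containing $\{t<n\}$. By composition, every compact set of good points is good.

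We claim that all points are good. Otherwise, minimizing $t$ over the bad points in the past of a bad point, we find a bad point $x$ such that all other points of $J^-(x)$ are good. Let $U$ be as in Proposition \ref{propo:local} for $x$. Let $\chi\in C^\infty_c(U)$ equal $1$ on an open neighborhood $N$ of $x$. The set $P(x)\setminus N$ is good, with data $E_1$ and $V_1$. Choose a compact neighborhood $K'\subseteq N$ of $x$ with $P(K')\subseteq V_1\cup N$. Let $\chi'$ be supported in $K'$ and equal to $1$ on an open neighborhood $N'$ of $x$. The set $P(x)\setminus N'$ is good, with data $E_2$ and $V_2$.

Put $H_3:=\chi'\Lambda_U\chi$ and $\varphi':=E_2E_1\varphi$. The section $[Q,\chi]\varphi'$ vanishes on $V_1\cup N$, so its support does not meet $J^-(K')$. On $N'$ we therefore have
\[
[Q,H_3]\varphi'=\chi\varphi'-\Lambda_U[Q,\chi]\varphi'=\varphi' .
\]
Thus $E_3E_2E_1\varphi$ vanishes on the open set $N'\cup V_2\supseteq P(x)$, for all $\varphi$. So $x$ is good, a contradiction.

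Now take an exhaustion of $M$ by compact sets, with associated operators $E_j=1-[Q,H_j]$. The sum
\[
\Lambda_n:=\sum_{j\geq1}H_jE_{j-1}\cdots E_1
\]
is locally finite. It defines a causal operator on $\FFF_n$ with $[Q,\Lambda_n]=1$.

It remains to remove the dependence on $n$. Let $\chi_n(t)$ vanish for $t\leq n$ and equal $1$ for $t\geq n+1$. Put $\Lambda'_0:=\Lambda_0$ and, for $n\leq0$,
\[
\Lambda'_{n-1}:=\Lambda_{n-1}+[Q,\Lambda_{n-1}\Lambda'_n\chi_n].
\]
This is again a causal contracting homotopy of $\FFF_{n-1}$. Since $[Q,\Lambda_{n-1}\Lambda'_n]=\Lambda'_n-\Lambda_{n-1}$, it agrees with $\Lambda'_n$ on $\FFF_{n+1}$. Hence the operators $\Lambda'_n$ stabilize on each $\FFF_{J^+(K)}$ as $n\to-\infty$. Their stable value is $\Lambda_+$.
\end{proof}

\subsection{Necessity}
The next result needs no symmetrizability. Its proof compares an exponentially growing approximate solution with an approximately gauge invariant observable.

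\begin{propo}\label{propo:necessity}
Let $(F,Q)$ be Green hyperbolic. Suppose that $\sigma(x_0,\cdot)$ is of finite type and generically exact. Then $\sigma(x_0,\zeta)$ is exact whenever $\Im\zeta$ is timelike.
\end{propo}
\begin{proof}
Suppose not. By homogeneity there are $\zeta=\xi-\ii\theta$ with $\theta\in\Gamma_{x_0}$ and a cocycle $\psi$ with non-zero class in $H^0(x_0,\zeta)$. Use coordinates centered at $x_0$. Let $p$ be a holomorphic minimal model at $\zeta$, and note that $\det p\not\equiv0$. Let $\overline w$ be the largest weight.

\paragraph{Approximate solutions:}
Under the substitution $\varphi(x)=\epsilon^{-w}v(x/\epsilon)$, the operator $Q$ has an expansion $\sum_j\epsilon^jQ^{(j)}$. Here $Q^{(0)}=\sigma(x_0,D)$, and the $Q^{(j)}$ have polynomial coefficients in $z=x/\epsilon$.

Holomorphic germs at $\zeta$ act on $\mathcal P:=\bbC[z]e^{\ii\zeta\cdot z}$. Every non-zero germ acts surjectively, because the dual map is multiplication on formal power series. So $p(D)$ is surjective on $\mathcal P^k$, and $(\mathcal P\otimes F,Q^{(0)})$ is exact in degree $1$. Using $Q^2=0$, we can solve recursively for a formal solution $\sum_j\epsilon^jv_j$ with $v_j\in\mathcal P\otimes F^0$ and $v_0=\psi e^{\ii\zeta\cdot z}$.

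Choose a closed convex cone $C'$ such that $\theta<0$ on $C'\setminus0$ and the non-zero past causal vectors at $x_0$ are interior to $C'$. Choose a closed ball $K$ around $x_0$ so small that $J^-(x_0)\cap K\subseteq C'$. Let $\chi(z)$ have bounded derivatives, equal $1$ near $C'$, and vanish at distance more than $1$ from $C'$. Then all $\chi v_j$ are Schwartz functions. Let $\chi_0$ be supported in $K$ and equal to $1$ near $x_0$. For an integer $J$, put
\[
\varphi_\epsilon(x):=\chi_0(x)\,\chi(x/\epsilon)\,\epsilon^{-w}\sum_{j<J}\epsilon^jv_j(x/\epsilon).
\]
By Taylor's formula, $Q\varphi_\epsilon=f_\epsilon+f'_\epsilon$. Here $f'_\epsilon$ collects the terms containing derivatives of $\chi$ and is supported in $K\setminus J^-(x_0)$. For all $N$,
\begin{equation}\label{eqn:sizes}
\|\varphi_\epsilon\|_{C^N}=O(\epsilon^{-N-\overline w}),\qquad\|f_\epsilon\|_{C^N}=O(\epsilon^{J-N-\overline w}).
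\end{equation}

\paragraph{Observables:}
Filter the linear functionals on jets at $x_0$ by giving $\partial^\alpha\varphi_a(x_0)$ the order $|\alpha|+w_a$. Composition with $Q$ preserves this filtration. The associated graded complex is the polynomial complex $F^*_{x_0}\otimes\bbC[\zeta]$.

Gaussian elimination over the rational functions regular at $\zeta$ gives a row $e$ on $F^0$ with $e\sigma_{-1}\equiv0$ and $e(\zeta)\psi\neq0$. Clearing denominators and taking a homogeneous component, we may assume that $e$ is a weighted homogeneous polynomial. Multiplying by powers of a linear form, we may give it any sufficiently large degree $n$.

By \eqref{eqn:highdegree}, there is an $n_0$ such that the graded complex is exact at $(F^{-1})^*$ in all degrees above $n_0$. If a functional $e'Q$ on $F^{-1}$ has order above $n_0$, its leading part is a cycle, so it can be removed by adding to $e'$ a term of that order. Starting from $e$ and repeating this, we obtain for all large $n$ a functional $e_n$ on $F^0$ with
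\begin{equation}\label{eqn:obs}
e_nQ\text{ of order at most }n_0,\qquad e_n(\varphi_\epsilon)=\epsilon^{-n}\big(c_n+O(\epsilon)\big),\quad c_n\neq0 .
\end{equation}

\paragraph{The contradiction:}
Let $K'$ be the closure of $K\setminus J^-(x_0)$. The Fr\'echet complex
\[
\mathcal V:=\FFF_{J^+(K)}\big/\FFF_{J^+(K')}
\]
is acyclic by Green hyperbolicity. Jets at $x_0$ descend to $\mathcal V$, because $J^+(K')$ does not meet $I^-(x_0)$. In $\mathcal V$ one has $Q\varphi_\epsilon=f_\epsilon$.

By the open mapping theorem, there is a continuous seminorm $|\cdot|_0$ on $\mathcal V^0$ such that every cocycle $v$ equals $Q\eta$ for some $\eta$ whose jets of order at most $n_0$ are bounded by $|v|_0$. By \eqref{eqn:obs}, for each $n$ there is a constant $c$ with $|e_n(v)|\leq c\,|v|_0$ for all cocycles $v$. On sections supported in $K$, the seminorm $|\cdot|_0$ is dominated by a $C^{N_0}$-norm. Fix a large $n>N_0+\overline w$.

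Again by the open mapping theorem, there is a continuous seminorm $|\cdot|_1$ on $\mathcal V^1$ such that $f_\epsilon=Qu_\epsilon$ in $\mathcal V$ with $|u_\epsilon|_0+|e_n(u_\epsilon)|\leq|f_\epsilon|_1$. By \eqref{eqn:sizes} we can fix $J$ so large that $|f_\epsilon|_1\to0$. Since $\varphi_\epsilon-u_\epsilon$ is a cocycle,
\[
|e_n(\varphi_\epsilon)|\leq|e_n(u_\epsilon)|+c\,|\varphi_\epsilon-u_\epsilon|_0=O(1)+O(\epsilon^{-N_0-\overline w}).
\]
For $n$ also positive, this contradicts \eqref{eqn:obs}.
\end{proof}
This completes the proof of Theorem \ref{th:main}.

\begin{ex}\label{ex:fail}
On Minkowski spacetime, consider the two-term complex given by the formally self-adjoint operator
\[
\begin{pmatrix}1&D_t\\ D_t&D_1\end{pmatrix},
\]
with weights $0$ and $1$. It is of finite type. Its characteristic polynomial is $-\zeta_t^2$, so it is hyperbolic. The determinant of the full symbol is $\zeta_1-\zeta_t^2$, whose roots $\zeta_t$ have unbounded imaginary part for real $\zeta_1\to-\infty$. By G{\aa}rding's theorem \cite[Ch.~12]{Hor} the operator is not Green hyperbolic. So symmetrizability cannot be omitted from Theorem \ref{th:main}.
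\end{ex}

\begin{rem}
For a hyperbolic complex of finite type with a ghost-free differential pairing, the retarded-minus-advanced quasi-isomorphism and the Poisson structures of \cite[Sec.~3]{BMS} are now available without a Green's witness. Our homotopies depend on choices. They are nevertheless unique up to a contractible space of choices, by \cite[Sec.~3.1]{BMS}.
\end{rem}

\section{\label{sec:nonlinear}Nonlinear gauge theories}

\subsection{Definition and results}
The results of this section are local and involve no background metric. We work near $x_0=0\in\bbR^m$ and put $\Sigma=\{t=0\}$. A function is called \emph{flat} on $\Sigma$ if it vanishes there to infinite order.

Let $F^0$ and $F^{-1}$ be real vector spaces with duals $F^1$ and $F^2$. Let $\E(\varphi)$ be the Euler-Lagrange operator of a smooth Lagrangian of finite order for $F^0$-valued fields, and let $\E'(\varphi)$ be its linearization. Let $\K(\varphi):F^{-1}\to F^0$ be a linear differential operator whose coefficients are smooth functions of a finite jet of $\varphi$, such that
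\begin{equation}\label{eqn:Noether}
\K(\varphi)^*\E(\varphi)=0\qquad\text{for all }\varphi .
\end{equation}
At a solution $\varphi$, the operators $\K(\varphi)$, $\E'(\varphi)$ and $\K(\varphi)^*$ form a complex \eqref{eqn:four}. This follows by linearizing \eqref{eqn:Noether} and using that $\E'(\varphi)$ is formally self-adjoint.

Let $Y$ be an open subset of a jet space, of order so high that $\E$ and all coefficients of these three operators are functions on $Y$.

\begin{defi}
We call $(\E,\K)$ a \emph{Lagrangian gauge theory} if weights are given, with dual summands having weights of constant sum, such that the three operators have order $0$ and their symbols form a complex $\sigma(y,\zeta)$ at every $y\in Y$. A jet $y$ is \emph{regular} for $\dd t$ if $\sigma$ is of finite type at $y$, hyperbolic at $y$ in the direction $\dd t$, and $\partial_{\dd t}\sigma_0$ is definite on $H^0(y,\xi)$ for every real $\xi\neq0$.
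\end{defi}
Since $\sigma_0(y,\xi)$ is Hermitian at every jet, the last condition is symmetrizability with $\beta$ the duality pairing.

\begin{theo}\label{th:nonlinear}
Let $(\E,\K)$ be a Lagrangian gauge theory. Let $\varphi_0$ be a smooth field whose jet $y_0$ at $x_0$ is regular for $\dd t$.
\begin{enumerate}[label=(\roman*)]
\item If $\E(\varphi_0)$ is flat on $\Sigma$, then near $x_0$ there is a smooth solution $\varphi$ of $\E(\varphi)=0$ such that $\varphi-\varphi_0$ is flat on $\Sigma$.
\item If $\varphi_0$ and $\varphi_1$ are solutions and $\varphi_1-\varphi_0$ is flat on $\Sigma$, then they are gauge equivalent near $x_0$. That is, they are joined by a smooth path of solutions $\varphi_z$, $z\in[0,1]$, with
\[
\partial_z\varphi_z=\K(\varphi_z)\eta_z
\]
for a smooth family $\eta_z$ of gauge parameters that are flat on $\Sigma$.
\end{enumerate}
\end{theo}
\begin{proof}
We construct all objects for $t\geq0$. The same argument applies for $t\leq0$, and the two halves fit together smoothly because all corrections are flat on $\Sigma$.

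\paragraph{The determined system:}
Let $\tau_0:F^0\to F^{-1}$ and $\tau_2:F^2\to F^1$ be the components of the symbol from Lemma \ref{lem:tau}, evaluated at the fixed jet $y_0$. Let $T_0$ and $T_2$ be the corresponding operators with constant coefficients. Put
\[
A(y):=\tau_0\,\sigma_{-1}(y),\qquad A'(y):=\sigma_1(y)\,\tau_2 .
\]
Both equal $1$ at $y_0$. This remains true if we replace $T_0$ and $T_2$ by their real parts, so we assume that they are real.

Near $y_0$, the pair $(A^{-1}\tau_0,\tau_2A'^{-1})$ satisfies \eqref{eqn:tau}. The symbol \eqref{eqn:d} formed with this pair differs by invertible factors from
\[
d(y)(u,\nu):=\big(\tau_0u,\ \sigma_0(y)u+\tau_2\nu\big),\qquad(u,\nu)\in F^0\oplus F^2 .
\]
So the proof of Lemma \ref{lem:admissible} shows that $d$ is admissible at $(y_0,\dd t)$. Choose compact neighborhoods $Y_0$ of $y_0$ and $\Theta$ of $\dd t$, with $\Theta$ convex, on which $d$ is admissible and $\|A-1\|,\|A'-1\|\leq\frac12$ on $\bbS$.

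Let $\XXX$ be the space of smooth functions on the slab $[0,1]\times\bbR^{m-1}$ that are flat at $t=0$ and have all derivatives in $L^2$. We use the same letter for vector valued functions. Seeley's extension operator exhibits $\XXX$ as a tame direct summand of $H^\infty(\bbR^m)$, so it is a tame Fr\'echet space in the sense of \cite{Ham}. Volterra operators act on $\XXX$, since they preserve supports in $\{t\geq0\}$ and in $\{t\geq1\}$.

Let $\kappa$ map $\bbR^m$ into a very small ball around $x_0$, have bounded derivatives and be the identity near $x_0$. Write $j$ for jets, and define
\[
y_u(x):=j\varphi_0(\kappa(x))+ju(x),\qquad\widetilde\E(u)(x):=\E(y_u(x))-\E\big(j\varphi_0(\kappa(x))\big),
\]
where the sum is taken in the fiber coordinates of the jet space. For $u$ near $0\in\XXX$, extended to $\bbR^m$, the map $y_u$ takes values in $Y_0$. Near $x_0$ one has $\widetilde\E(u)=\E(\varphi_0+u)-\E(\varphi_0)$. The map
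\[
\Phi(u,\nu):=\big(T_0u,\ \widetilde\E(u)+T_2\nu\big)
\]
is smooth and tame near $0\in\XXX$. Its derivative $L_u$ is a Volterra operator with coefficient map $y_u$ and principal part $d$. By Proposition \ref{propo:inverse}, $L_u$ is invertible on $\XXX$, and its inverse enlarges supports at most by $\Theta^\vee$.

\paragraph{Tame estimates:}
Shift all weights by a constant so that they are non-positive. For $k\geq0$, let $\|\cdot\|_k$ now be the quotient norm of $\sH^k$, with $\theta=\dd t$, by the sections supported in $\{t\geq1\}$. Uniformly in $\lambda\geq1$, it is equivalent to the corresponding weighted Sobolev norm over $\{t<1\}$. Our operators and $L_u^{-1}$ descend to the quotient with the same bounds. So for $u$ in a fixed neighborhood of $0$ and all large $\lambda$,
\begin{equation}\label{eqn:base}
\lambda\|v\|_0\leq c\,\|L_uv\|_1\qquad\text{for all }v\in\XXX .
\end{equation}

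Apply this to $\lambda^{k-|\alpha|}\partial^\alpha v$ and sum over $|\alpha|\leq k$. Since $L_u=\sum_ia_i(x)f_i(D)$, the commutators $[L_u,\partial^\alpha]$ arise only from derivatives of the coefficients $a=(a_i)$. For some $n_0$ independent of $k$, Leibniz's rule gives
\[
\lambda\|v\|_k\leq c_k\big(\|L_uv\|_{k+1}+\|a\|_{C^{n_0+1}}\|v\|_k\big)+c_{k,\lambda}\sum_{j=2}^{k}\|a\|_{C^{n_0+j}}\|v\|_{k+1-j},
\]
with $c_k$ independent of $\lambda$. After shrinking the neighborhood once, $\|a\|_{C^{n_0+1}}$ is uniformly bounded. Fix $\lambda=\lambda(k)$ so large that the second term can be absorbed. By interpolation and Young's inequality, each term of the sum is at most an arbitrarily small multiple of $\|v\|_k$ plus a multiple of $\|a\|_{C^{n_0+k+1}}\|v\|_0$. With \eqref{eqn:base} and Moser's estimate for $a$, we obtain
\[
\|v\|_k\leq c_k'\big(\|L_uv\|_{k+1}+(1+\|u\|_{H^{k+n_1}})\|L_uv\|_1\big)
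\]
for some $n_1$ independent of $k$. For fixed $\lambda$ these norms are ordinary Sobolev norms on the slab. So the family $L_u^{-1}$ is tame. It is continuous by the resolvent identity, and hence smooth tame \cite[Thm.~II.3.1.1]{Ham}.

The Nash-Moser theorem \cite[Thm.~III.1.1.1]{Ham} states that a smooth tame map between tame spaces, whose derivatives have a smooth tame family of inverses, is locally invertible with smooth inverse. Thus $\Phi$ is a diffeomorphism between neighborhoods of $0$.

\paragraph{Removing the auxiliary field:}
Let $\widetilde\K_u$ and $\widetilde\K^*_u$ be the operators obtained by evaluating the coefficients of $\K$ and $\K^*$ at $y_u$. The principal parts of $T_0\widetilde\K_u$ and $\widetilde\K^*_uT_2$ are $A$ and $A'$. By the sharp G{\aa}rding inequality, both operators are at distance less than $1$ from the identity on each $\sH^s$ for large $\lambda$. Neumann series give inverses on $\XXX$ that enlarge supports at most by $C$.

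Suppose that $\varphi=\varphi_0+u$ satisfies $\E(\varphi)+T_2\nu=0$ in a neighborhood of $x_0$ in $\{t\geq0\}$. Shrink this neighborhood so that $\kappa$ is the identity on it. For $x_1=(\delta',0)$ with small $\delta'>0$, it contains the truncated cone
\[
\Delta:=(x_1-\Theta^\vee)\cap\{t\geq0\}.
\]
By \eqref{eqn:Noether}, $\widetilde\K^*_uT_2\nu=0$ on $\Delta$. Since $C\subseteq\Theta^\vee$, it follows that $\nu$ and $T_2\nu$ vanish on $\Delta$. Hence $\E(\varphi)=0$ on $\Delta$, which is a neighborhood of $x_0$ in $\{t\geq0\}$.

\paragraph{Existence:}
Let $\chi$ be a test function equal to $1$ near $0$. By flatness, $f_\delta:=\chi(x/\delta)\E(\varphi_0)$ tends to $0$ in $\XXX$ as $\delta\to0$. For small $\delta$ we can therefore solve $\Phi(u,\nu)=(0,-f_\delta)$. Then $\E(\varphi_0+u)+T_2\nu=0$ near $x_0$, and the previous step proves (i).

\paragraph{Uniqueness:}
Put $u_1:=\chi(x/\delta)(\varphi_1-\varphi_0)$. For small $\delta$, the path
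\[
(u_z,\nu_z):=\Phi^{-1}\big(z\,\Phi(u_1,0)\big),\qquad z\in[0,1],
\]
is defined and joins $0$ to $(u_1,0)$. Since $\widetilde\E(u_1)$ vanishes near $x_0$, the fields $\varphi_z:=\varphi_0+u_z$ are solutions on a cone $\Delta$ that does not depend on $z$. Define
\[
\eta_z:=(T_0\widetilde\K_{u_z})^{-1}T_0\,\partial_zu_z,\qquad v_z:=\partial_zu_z-\widetilde\K_{u_z}\eta_z .
\]
These depend smoothly on $z$. We have $T_0v_z=0$. On $\Delta$ we also have $\E'(\varphi_z)v_z=0$, because $\varphi_z$ is a path of solutions and $\E'(\varphi_z)\K(\varphi_z)=0$ there. Thus $L_{u_z}(v_z,0)$ vanishes on $\Delta$. The support property of $L_{u_z}^{-1}$ gives $v_z=0$ on $\Delta$, which proves (ii).
\end{proof}

\subsection{Second order theories of gravity}
Consider a diffeomorphism invariant Lagrangian for a metric and finitely many scalar fields whose field equations are of second order. This includes the Lovelock and Horndeski theories. Take $\K(\varphi)\eta=\mathcal L_\eta\varphi$ and the weights $0,1,3,4$ on $F^{-1},\dots,F^2$.

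Linearizing \eqref{eqn:Noether} at an arbitrary field shows that $\K^*\E'$ has order at most $1$. So its third order symbol vanishes, and the symbols form a complex at every jet. By Example \ref{ex:four}, this complex is of finite type. It depends only on the $2$-jet of the fields. Regularity therefore says that the characteristic polynomial of Remark \ref{rem:char} is hyperbolic in the direction $\dd t$, and that the physical polarizations are ghost-free.

\begin{cor}\label{cor:gravity}
In such a theory, let $\varphi_0$ satisfy $\E(\varphi_0)=0$ on $\Sigma$, and suppose that its $2$-jet at $x_0$ is regular for $\dd t$. Then near $x_0$ there is a smooth solution with the same $2$-jet as $\varphi_0$ along $\Sigma$. Any two such solutions are related near $x_0$ by a diffeomorphism that fixes $\Sigma$ pointwise.
\end{cor}
\begin{proof}
By hyperbolicity, the complex $\sigma(j\varphi_0(x),\dd t)$ is exact at $x_0$. So it is exact, with differentials of constant rank, for $x\in\Sigma$ near $x_0$.

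Suppose that $\E(\varphi_0)=t^ne+O(t^{n+1})$ with $n\geq1$. The coefficient of $t^{n-1}$ in \eqref{eqn:Noether} gives $\sigma_1(\dd t)e=0$. Hence $e=\sigma_0(\dd t)v$ for a smooth $v$ on $\Sigma$. Adding a suitable multiple of $t^{n+2}v$ to $\varphi_0$ removes the term $t^ne$. By induction and Borel's lemma we may assume that $\E(\varphi_0)$ is flat on $\Sigma$. Theorem \ref{th:nonlinear}~(i) then gives a solution.

Suppose that two solutions differ by $t^nv+O(t^{n+1})$ with $n\geq3$. Then $\sigma_0(\dd t)v=0$, so $v$ lies in the image of $\sigma_{-1}(\dd t)$. The term $t^nv$ can therefore be removed by a diffeomorphism of the form $x\mapsto x+t^{n+1}\eta(x')$. By induction and Borel's lemma we may assume that the difference is flat on $\Sigma$. The time-dependent vector field $\eta_z$ of Theorem \ref{th:nonlinear}~(ii) vanishes on $\Sigma$. Its flow thus exists near $x_0$ for $z\in[0,1]$, and it relates the two solutions.
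\end{proof}

\begin{rem}
Corollary \ref{cor:gravity} makes no assumption on the size of the couplings, and $\Sigma$ need not be spacelike for the metric. Local existence and geometric uniqueness hold across every hypersurface whose conormal is regular. The proof uses regularity only through exactness at $\dd t$ and admissibility, and both conditions are open in the jet and in the coupling constants. They hold for Einstein gravity with minimally coupled scalar fields when $\dd t$ is timelike. In this way one recovers, for smooth data, the local existence and uniqueness at weak coupling obtained in \cite{KR}.
\end{rem}

\end{document}
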